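# Large-data solutions to a nonlinear Vlasov–Fokker–Planck equation in a domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Vlasov–Fokker–Planck equation whose collision frequency is the local density is considered in a bounded domain of any dimension, with specular reflection. It is proven that every initial datum of finite mass, energy and entropy gives rise to a global renormalized solution with defect measures. No smallness, symmetry or pointwise bound is assumed. The defects are dominated by the deficit in the entropy inequality, so they vanish as long as the $H$-theorem holds with equality. The defect caused by a loss of energy at infinite velocity can be made arbitrarily small. Every such solution satisfies an $L^1$ stability estimate around classical solutions, and approaches the set of Maxwellian equilibria strongly as $t\to\infty$.

*MSC No. 35Q84, 35D30, 35B40, 82C40.*

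## 1. Introduction

### 1.1. The model and problem

We study the equation

$$
\begin{cases}
(\partial_t+v\cdot\nabla_x)f=\mathscr F[f]:=\rho\,\nabla_v\cdot\big(\theta\nabla_vf+(v-u)f\big)&\text{in }\mathbb R_+\times\Omega\times\mathbb R^d,\\
f|_{t=0}=f_0,\\
f(t,x,v)=f(t,x,\mathscr V_xv)&\text{for }x\in\partial\Omega,
\end{cases}\tag{1.1}
$$

where $\mathscr V_xv=v-2(n_x\cdot v)n_x$ and $n_x$ is the outward normal. The coefficients are given by

$$
(\rho,j,E)[f]=\int_{\mathbb R^d}(1,v,|v|^2)f\,dv,\qquad u=\frac j\rho,\qquad \theta=\frac1{d\rho}\int_{\mathbb R^d}|v-u|^2f\,dv .
$$

The operator $\mathscr F$ is a model for the Landau operator. It has the same conservation laws and an $H$-theorem, and the factor $\rho$ gives it the homogeneity of binary collisions. The lack of an existence theory for it was noted by Saint-Raymond [SR02].

Song [So26] constructed global weak solutions to (1.1) for data that are close, in a weighted $L^\infty$ norm, to a radial and spatially homogeneous profile. That paper leaves open the case of data satisfying only the physical bounds

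$$
f_0\ge0,\qquad \iint_{\Omega\times\mathbb R^d}(1+|v|^2+|\log f_0|)f_0\,dx\,dv<\infty.\tag{1.2}
$$

This is the case treated here. It presents two obstacles.

*The product $\rho f$ need not be integrable.* Let $d\ge2$ and $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$. Take $f_0=|x-x_0|^{-d}\,|\log|x-x_0||^{-3}\mu(v)$ near a point $x_0\in\Omega$, and zero elsewhere. Then (1.2) holds, and the ball $B_r(x_0)$ has mass $m_r\simeq|\log r|^{-2}$. If the continuity equation holds and the energy is bounded, then $B_{2r}(x_0)$ has mass at least $m_r/2$ for $t\le c\,r\,m_r$. Hence, for every $T>0$,

$$
\int_0^T\!\!\int_\Omega\rho^2\gtrsim m_r^3\,r^{1-d}\to\infty\quad\text{as }r\to0 .
$$

*The temperature is not weakly continuous.* Let $\mu_n$ be the centered Gaussian of variance $n^2$. The homogeneous solutions with data $(1-n^{-2})\mu+n^{-2}\mu_n$ have bounded mass, energy and entropy. Their limit starts from $\mu$ but solves $\partial_tf=2\Delta_vf+\nabla_v\cdot(vf)$. Energy that has escaped to infinite velocity still heats the gas.

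We meet the first obstacle by renormalization, and the second by an energy defect that we keep under quantitative control.

### 1.2. Notations and main results

Throughout, $d\ge1$ and $\Omega\subset\mathbb R^d$ is a bounded connected open set of class $C^2$. We write $\mathcal O=\Omega\times\mathbb R^d$ and $\mathcal T=\partial_t+v\cdot\nabla_x$. The symbols $\nabla$ and $\Delta$ act on $v$. We let $\mathcal R_\Omega$ be the space of fields $R(x)=Ux+c$, with $U$ skew-symmetric, that are tangent to $\partial\Omega$. An *equilibrium* is a function

$$
\exp(\alpha+R(x)\cdot v-\gamma|v|^2),\qquad \alpha\in\mathbb R,\quad\gamma>0,\quad R\in\mathcal R_\Omega .
$$

Set $a=a[f]=\rho\theta$ and $B=\rho v-j$, both zero where $\rho=0$, and

$$
L[f]g=a\Delta g+\nabla\cdot(Bg),\qquad L^*\varphi=a\Delta\varphi-B\cdot\nabla\varphi .
$$

Thus $\mathscr F[f]=L[f]f$. The energy, entropy, Fisher information and entropy dissipation are

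$$
\mathcal E(f)=\iint_{\mathcal O}|v|^2f,\quad H(f)=\iint_{\mathcal O}f\log f,\quad I[f]=4\int_{\mathbb R^d}|\nabla\sqrt f|^2dv,\quad D[f]=aI[f]-d\rho^2 .
$$

Lemma 2.2 below shows that $D[f]\ge0$.

Let $\mathcal B$ be the set of bounded concave $\beta\in C^2([0,\infty))$ such that $\beta(0)=0$ and $\xi\beta''(\xi)$ is bounded. Put $\Gamma_\beta(\xi)=\beta(\xi)-\xi\beta'(\xi)$. For smooth $f$, the product $\beta'(f)\mathscr F[f]$ equals

$$
\mathscr F_\beta[f]:=L[f]\beta(f)-d\rho\,\Gamma_\beta(f)+a|\beta''(f)||\nabla f|^2 .
$$

The test functions form the class $\mathcal D_{\rm sp}$ of all $\varphi\in C^1_c([0,\infty)\times\overline{\mathcal O})$ such that $\nabla^2\varphi$ is continuous and $\varphi(t,x,\mathscr V_xv)=\varphi(t,x,v)$ on $\partial\Omega$. Duality with this class expresses the boundary condition. For $\phi\ge0$ we write $\phi^*(t,x)=\sup_v\phi(t,x,v)$.

**Definition 1.1.** Let $f_0$ satisfy (1.2). Let $f\ge0$ be weakly continuous from $[0,\infty)$ into $L^1(\mathcal O)$, with value $f_0$ at $t=0$. Let $\mathfrak d,\mathfrak e$ be nonnegative Radon measures on $[0,\infty)\times\overline\Omega$, and assume that the time marginal of $\mathfrak e$ has a density $e(t)$. We call $(f,\mathfrak d,\mathfrak e)$ a *renormalized solution with defect*, or simply a *solution*, if the following conditions hold.

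**(S1)** The equation $\partial_t\rho+\nabla_x\cdot j=0$ holds in duality with $C^1_c((0,\infty)\times\overline\Omega)$. The quantity $\iint_{\mathcal O}R\cdot v\,f_t$ is constant for each $R\in\mathcal R_\Omega$.

**(S2)** For almost every $t$, $\mathcal E(f_t)+d\,e(t)\le\mathcal E(f_0)$. For every $t$,

$$
H(f_t)+\int_0^t\!\!\int_\Omega D[f]+\mathfrak d([0,t)\times\overline\Omega)\le H(f_0).
$$

**(S3)** For each $\beta\in\mathcal B$ there are a measure $\mathsf m_\beta\ge0$ and a vector measure $\Lambda_\beta$ such that

$$
\mathcal T\beta(f)=\mathscr F_\beta[f]+\mathsf m_\beta+\nabla\cdot\Lambda_\beta .
$$

This means that, for all $\varphi\in\mathcal D_{\rm sp}$,

$$
\iint\beta(f_0)\varphi(0)+\iiint\Big[\beta(f)(\mathcal T+L^*)\varphi+\big(a|\beta''(f)||\nabla f|^2-d\rho\Gamma_\beta(f)\big)\varphi\Big]+\int\varphi\,d\mathsf m_\beta-\int\nabla\varphi\cdot d\Lambda_\beta=0 .
$$

Moreover, for all $0\le\phi\in C_c([0,\infty)\times\overline{\mathcal O})$,

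$$
\int\phi\,d\mathsf m_\beta\le\|\xi\beta''\|_\infty\!\int\phi^*d\mathfrak d,\qquad
\Big(\int\phi\,d|\Lambda_\beta|\Big)^2\le\|\xi\beta'^2\|_\infty\!\int\phi^*d\mathfrak d\int\rho[\phi]\,d\mathfrak e.\tag{1.3}
$$

**(S4)** For all nonnegative $g,\varphi\in\mathcal D_{\rm sp}$, the function $w=(g-f)_+$ satisfies Kato's inequality

$$
0\le\iint w(0)\varphi(0)+\iiint\Big[w(\mathcal T+L^*)\varphi+\mathbf 1_{g>f}\,\varphi\,(\mathcal T-L[f])g\Big]+\int\rho\big[g|\Delta\varphi|+\varphi|\Delta g|\big]\,d\mathfrak e .
$$

All terms above are finite, by (S2) and Lemma 2.2.

A *regular solution* on $[0,T]$ is a classical solution $0\le g\in C^1([0,T]\times\overline{\mathcal O})$ of (1.1) such that $\nabla^2g$ is continuous and, for some $m>d+3$,

$$
g+|\nabla g|+|\nabla^2g|\le C\langle v\rangle^{-m},\qquad E[g]\le C\rho[g].
$$

The last condition holds whenever $\rho[g]$ is bounded away from zero.

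Our main result is the following.

**Theorem 1.** *Let $f_0\not\equiv0$ satisfy (1.2), and let $\delta>0$. Then (1.1) has a global renormalized solution with defect such that $\int_0^\infty e(t)\,dt\le\delta$. It coincides with the regular solution issued from $f_0$ for as long as the latter exists. Its $L^1(\mathcal O)$ distance to the set of equilibria tends to zero as $t\to\infty$.*

**Remark 1.2.** The bounds (1.3) tie both errors to the balance laws.

1. If $H(f_t)+\int_0^t\int_\Omega D[f]=H(f_0)$, then $\mathfrak d=0$ on $[0,t)$. The renormalized equation then holds on $[0,t)$ with no defect.
2. If the energy is conserved, then $\mathfrak e=0$ and $\Lambda_\beta=0$. In that case (S3) is the formulation introduced by Villani [Vi96] for the Landau equation. If in addition $(\rho+E)f$ is locally integrable, then $f$ solves (1.1) in the sense of distributions (Remark 2.4).
3. For the solution of Theorem 1, the mass of $\Lambda_\beta$ on $\{|v|\le r\}$, over all times, is at most $C\sqrt\delta$. Here $C$ depends only on $\beta$, $r$, $\Omega$ and $f_0$.

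**Remark 1.3.** We do not prove that the defects vanish. The existence of defect-free solutions under (1.2) remains open. We also obtain no rate of convergence, and we do not identify a single limiting temperature.

The proof has two parts. The first is the construction.

**Theorem 2.** *For every $f_0$ satisfying (1.2) and every $\delta>0$, there is a solution with $\int_0^\infty e(t)\,dt\le\delta$.*

The second concerns all solutions, however they are obtained.

**Theorem 3.** *Let $(f,\mathfrak d,\mathfrak e)$ be any solution with datum $f_0\not\equiv0$.*

*(i) If $g$ is a regular solution on $[0,T]$, then there is $C=C(g,T)$ such that*

$$
\sup_{0\le t\le T}\iint_{\mathcal O}\langle v\rangle^2|f_t-g_t|\le C\iint_{\mathcal O}\langle v\rangle^2|f_0-g_0| .
$$

*(ii) Let $\mathcal M(f_0)$ be the set of equilibria $M$ with the mass and angular momenta of $f_0$, and with $\mathcal E(M)\le\mathcal E(f_0)$ and $H(M)\le H(f_0)$. Then $\operatorname{dist}_{L^1}(f_t,\mathcal M(f_0))\to0$ as $t\to\infty$.*

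*(iii) Given $\varepsilon>0$, consider the times at which $f_t$ is at $L^1$ distance more than $\varepsilon$ from every equilibrium. Their Lebesgue measure is bounded by a constant depending only on $\varepsilon$, $\Omega$ and an upper bound for the integral in (1.2).*

*Proof of Theorem 1.* Take the solution of Theorem 2. Apply Theorem 3(i) with $g_0=f_0$, and then Theorem 3(ii). ∎

### 1.3. Strategy of proof and review of the literature

#### 1.3.1. A brief review

The known global results for (1.1) are perturbative [LY21, So26]; see [CM24] for the Landau equation in a domain. When the prefactor $\rho$ is replaced by a constant, large weak solutions on the torus were constructed in [CG04, CHY25]. Choi and Song [CS25] treated bounded collision frequencies under (1.2), with inflow or partially absorbing walls. They identify the temperature through a gain of velocity moments, which uses both the bound on the frequency and the loss of particles at the wall. The same authors treated the BGK equation with frequency $\rho$ in a slab [CS26], by a one-dimensional estimate of Bony type.

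Renormalization is due to DiPerna and Lions [DL89]. For the Landau equation, compactness was proved by Lions [Li94a], and existence with a defect measure by Villani [Vi96]; see also [AV04]. In those works the collision kernel grows more slowly than $|v-v_*|^2$, so the energy bound gives compactness of the diffusion matrix. The coefficient $\rho\theta$ has exactly quadratic growth.

#### 1.3.2. The construction

We regularize (1.1) so that the conservation laws and the $H$-theorem survive. Strong $L^1$ compactness follows from velocity averaging and the Fisher information, as in [Li94a, CS25]. The diffusion coefficients $a_n$ then satisfy only $\liminf a_n\ge a$, and their excess defines $\mathfrak e$.

The main point is Lemma 3.3. Subtract a fraction of the quadratic term of the renormalized equation from the entropy dissipation. The remainder is still lower semicontinuous in each velocity fiber, and it has a uniformly integrable lower bound. Fatou's lemma then gives both bounds in (1.3), even though $\rho^2$ is not integrable and $a_n$ may concentrate.

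Defect measures controlled by the energy or the entropy inequality appear for the Boltzmann equation in [LM01, Ar12]. To make $\mathfrak e$ small we restart the solution, as Feireisl, Jüngel and Lukáčová-Medviďová [FJL25] do for the Euler system.

#### 1.3.3. Stability and large time

Condition (S4) is in the spirit of Kruzhkov [Kr70]. It controls $(g-f)_+$, and the energy inequality then controls $(f-g)_+$ and $\mathfrak e$. Weak–strong uniqueness results for other kinetic equations are in [Li94b, Wa26].

For large times we follow the compactness method of [De90, Li94b, Vi96]. The bounds (1.3) make both defects disappear in that limit, whatever the size of $\mathfrak e$.

## 2. Preliminaries

### 2.1. Well-posedness of linear Kolmogorov equations

We use two results of Zhu [Zh24, Theorem 1.1 and Section 2.1]. There, a weak solution is a function $h\in C([0,T];L^2(\mathcal O))$ with $\nabla h\in L^2$, together with a boundary trace $\gamma h$ satisfying Green's formula. Let $a$ be measurable and bounded between two positive constants.

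* Let $V$ and $c$ be bounded and measurable, and let $h_0$ be bounded with compact support in $v$. Then $\mathcal Th=\nabla\cdot(a\nabla h)+V\cdot\nabla h+ch$ has a weak solution with datum $h_0$ and specular trace. This solution is bounded and decays faster than any power of $|v|$.
* Let $w$ be a weak solution of $\mathcal Tw=\nabla\cdot(a\nabla w+G_1)+G_0$ with $G_0,G_1\in L^2$. If $\eta'$ is Lipschitz, then $\eta(w)$ satisfies the Green formula given by the chain rule, with trace $\eta(\gamma w)$. Moreover $\|\gamma w\|_\infty\le\|w\|_\infty$.

Let $a=a(t,x)$, and suppose that $\mathcal Tw=a\Delta w+\nabla\cdot(Bw)+S$ with specular trace and with $Bw,S\in L^2$. For $\varphi\in\mathcal D_{\rm sp}$ the boundary term vanishes by symmetry, so

$$
\frac d{dt}\iint\eta(w)\varphi=\iint\eta(w)(\mathcal T+L^*)\varphi+\iint\Big[(\nabla\cdot B)\big(w\eta'(w)-\eta(w)\big)-a\eta''(w)|\nabla w|^2+\eta'(w)S\Big]\varphi.\tag{2.1}
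$$

**Lemma 2.1.** *Let $a,\nu,b$ be bounded measurable functions on $(0,T)\times\Omega$, with $a\ge\varepsilon>0$, and put $B=\nu v-b$. Let $h_0\ge0$ be bounded with compact support in $v$. Then $\mathcal Th=a\Delta h+\nabla\cdot(Bh)$ has a weak solution $h\ge0$ with datum $h_0$ and specular trace, such that*

$$
\|h\|_\infty+\sup_t\|\langle v\rangle^mh_t\|_{L^2}+\|\langle v\rangle^m\nabla h\|_{L^2}\le C_m\quad\text{for all }m.\tag{2.2}
$$

*The constants depend only on $m,T,\varepsilon,h_0$ and the bounds of the coefficients. The solution is unique in this class. It depends continuously, in $C([0,T];L^2)$, on uniformly bounded coefficients converging in $L^1$.*

*Proof.* Let $\chi_r(v)=\chi(|v|/r)$ be a smooth cutoff, equal to $1$ for $|v|\le r$ and to $0$ for $|v|\ge2r$. Let $h^r$ be the solution with the bounded drift $B_r=\nu v\chi_r-b$. We have $|B_r|\le C\langle v\rangle$ and $|\nabla\cdot B_r|\le C$, uniformly in $r\ge1$.

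Apply (2.1) with radial weights and three choices of $\eta$: $\xi^2$, $\xi_-^2$, and $(\xi-\|h_0\|_\infty)_+^2$, the last one to $e^{-Ct}h^r$. This gives $h^r\ge0$ and (2.2), uniformly in $r$.

The difference of two solutions $h,h'$ solves the equation of $h$ with the source $\nabla\cdot G$, where $G=(a-a')\nabla h'+(B-B')h'$. The energy estimate gives

$$
\sup_t\|h_t-h'_t\|_{L^2}+\|\nabla(h-h')\|_{L^2}\le C\|G\|_{L^2}.
$$

By (2.2), the family $h^r$ is therefore Cauchy as $r\to\infty$. The traces are bounded, so they converge weakly along a subsequence, and the limit is the required solution. The same estimate gives uniqueness and, by dominated convergence in $G$, continuity. ∎

### 2.2. Basic facts on the entropy dissipation

In this subsection $f$ is a function of $v$ alone. Call $\omega:[0,\infty)\to[0,\infty)$ *admissible* if it is continuous, bounded and integrable. For such $\omega$ and for $0\le\phi\in C^1_c(\mathbb R^d)$, set

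$$
W(\xi)=\int_0^\xi\omega,\qquad F_{\omega,\phi}[f]=\int\omega(f)\,\phi\,\frac{|\nabla f|^2}f\,dv .
$$

Each $\beta\in\mathcal B$ provides two admissible functions. The first is $\xi|\beta''|$, for which $W=\Gamma_\beta$. The second is $\xi\beta'^2$, which is at most $\beta\beta'$.

**Lemma 2.2.** *Let $f\ge0$ have positive mass, finite energy and $I[f]<\infty$. Let $\nu\ge0$ and $a>0$ satisfy $a\ge\nu\theta$. Put $B=\nu(v-u)$, $J=a\nabla f+Bf$ and $\mathsf D=aI[f]-d\nu\rho$. Then*

$$
\int\frac{|J|^2}{af}\,dv\le\mathsf D,\tag{2.3}
$$

$$
aF_{\omega,\phi}[f]\le\|\omega\|_\infty\|\phi\|_\infty\mathsf D+2\int W(f)\,\nabla\cdot(B\phi)\,dv.\tag{2.4}
$$

*The last term is at most $C_{\omega,\phi}\,\nu(1+|u|)$.*

*Proof.* We have

$$
\frac{|J|^2}{af}=a\frac{|\nabla f|^2}f+2B\cdot\nabla f+\frac{|B|^2f}a .
$$

Its integral is $aI-2d\nu\rho+d\nu^2\rho\theta/a\le\mathsf D$, which is (2.3). For (2.4), drop the last term of the identity, multiply by $\omega(f)\phi$, and integrate $\phi B\cdot\nabla W(f)$ by parts. ∎

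For $\nu=\rho$ and $a=\rho\theta$ we have $\mathsf D=D[f]$. In particular, $D[f]=0$ forces $J=0$, so that $f$ is a Maxwellian.

**Lemma 2.3.** *Let $f_n,f\ge0$ have finite energy, and let $f_n\to f$ in $L^1(\langle v\rangle dv)$.*

*(i) The quantities $a[f]$, $|j|^2/\rho$, $I[f]$ and $D[f]$ are lower semicontinuous along $(f_n)$.*

*(ii) If $I[f_n]$ and $I[f]$ are finite, then $F_{\omega,\phi}$ is lower semicontinuous along $(f_n)$. So is $\chi I-F_{\omega,\phi}$, for every constant $\chi>\|\omega\|_\infty\|\phi\|_\infty$.*

*Proof.* If $\rho=0$, all these quantities vanish for $f$ and are nonnegative for $f_n$. Otherwise $\rho_n\to\rho$ and $u_n\to u$, and Fatou's lemma gives the claim for $a$. Since $\sqrt{f_n}\to\sqrt f$ in $L^2$, the claim holds for $I$, and hence for $D$.

Next, $F_{\omega,\phi}[f]=\int\phi|\nabla\zeta(f)|^2$, where $\zeta(\xi)=\int_0^\xi\sqrt{\omega(s)/s}\,ds$. We have $\zeta(f_n)\to\zeta(f)$ in $L^2$, so $F_{\omega,\phi}$ is lower semicontinuous.

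Finally, $\chi I[f_n]-F_{\omega,\phi}[f_n]=4\int k_n|\nabla\sqrt{f_n}|^2$, where $k_n=\chi-\omega(f_n)\phi$ lies between two positive constants. Take a subsequence that realizes a finite lower limit and converges almost everywhere. Then $\sqrt{k_n}\,\nabla\sqrt{f_n}$ converges weakly in $L^2$ to the corresponding expression for $f$, which proves the last claim. ∎

Fix a smooth nonincreasing $\psi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $K>2$ define $\beta_K\in\mathcal B$ by $\beta_K'(\xi)=\psi(\log\xi/\log K)$. It is $1$-Lipschitz, and

$$
0\le\xi-\beta_K(\xi)\le\xi\mathbf 1_{\xi>K},\qquad 0\le\Gamma_{\beta_K}(\xi)\le\xi\mathbf 1_{\xi>K},\qquad\|\xi\beta_K''\|_\infty\le\frac C{\log K}.\tag{2.5}
$$

**Remark 2.4.** Suppose that a solution has $\mathfrak e=0$, and that $(\rho+E)f$ is locally integrable on $[0,\infty)\times\overline{\mathcal O}$. Take $\beta=\beta_K$ in (S3) and let $K\to\infty$. By (1.3), (2.4) and (2.5), the terms containing $\mathsf m_{\beta_K}$, $\beta_K''$ and $\Gamma_{\beta_K}$ tend to zero. Hence $f$ solves (1.1) in duality with $\mathcal D_{\rm sp}$.

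### 2.3. Compactness

The following form of velocity averaging is classical [GLPS88, DLM91]. A short proof is given in Appendix A.

**Lemma 2.5.** *Let $h_n$ be bounded in $L^\infty((0,T)\times\mathcal O)$, with $\mathcal Th_n=\mathsf m_n+\nabla\cdot\Lambda_n$ for locally uniformly bounded measures $\mathsf m_n,\Lambda_n$. Assume that $\sup_n\|h_n(t,x,v+y)-h_n(t,x,v)\|_{L^1}\to0$ as $y\to0$. Then $(h_n)$ is relatively compact in $L^1_{\rm loc}$.*

We will use the inequality $f(\log f)_-\le|v|f+Ce^{-|v|/2}$. It shows that upper bounds on the mass, the energy and $H$ give a bound on $\iint f|\log f|$.

**Proposition 2.6.** *Let $f_n\ge0$ be defined on $(0,T)\times\mathcal O$, and assume the following.*

1. *The integral $\iint_{\mathcal O}(\langle v\rangle^2+|\log f_n|)f_n$ is bounded uniformly in $n$ and $t$.*
2. *As $N\to\infty$, $\sup_n|\{(t,x):D[f_n]>N\}|\to0$.*
3. *For each $K$, $\mathcal T\beta_K(f_n)=\mathsf m_n+\nabla\cdot\Lambda_n$ with locally uniformly bounded measures.*

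*Then $(f_n)$ is relatively compact in $L^1((0,T)\times\mathcal O;\langle v\rangle\,dt\,dx\,dv)$.*

*Proof.* By the first assumption, $\langle v\rangle f_n$ is uniformly integrable and tight, and $\rho_n$ is uniformly integrable. Let $G_{n,N}$ be the set of $(t,x)$ where

$$
\rho_n\ge1/N,\qquad\int(\langle v\rangle^2+|\log f_n|)f_n\,dv\le N,\qquad D[f_n]\le N .
$$

The set $\{\rho_n<1/N\}$ carries mass at most $T|\Omega|/N$. The other two conditions fail on sets of uniformly small measure. Thus the mass of $f_n$ outside $G_{n,N}$ tends to zero as $N\to\infty$, uniformly in $n$.

Maxwellians minimize the entropy at given moments, so

$$
\int f_n\log f_n\,dv\ge\rho_n\log\rho_n-\tfrac d2\rho_n\log(2\pi e\theta_n).
$$

It follows that $\theta_n\ge c_N>0$ on $G_{n,N}$. On that set,

$$
\|\nabla f_n\|_{L^1_v}^2\le\rho_nI[f_n]=\frac{D[f_n]+d\rho_n^2}{\theta_n}\le C_N .
$$

Hence $f_n$, and with it $\beta_K(f_n)$, is equicontinuous in $L^1$ under translations in $v$. By Lemma 2.5, $\beta_K(f_n)$ is relatively compact in $L^1_{\rm loc}$. We conclude because $\|f_n-\beta_K(f_n)\|_{L^1}\le C/\log K$. ∎

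## 3. On the existence of solutions

### 3.1. Global existence of the regularized equation

Let $f_0^n=\min(f_0,n)\mathbf 1_{|v|\le n}$. Then $f_0^n\to f_0$ in $L^1(\langle v\rangle^2)$ and $H(f_0^n)\to H(f_0)$. On $(0,n)\times\mathcal O$ we solve

$$
\mathcal Tf_n=a_n\Delta f_n+\nabla\cdot(B_nf_n),\qquad f_n|_{t=0}=f_0^n,\tag{3.1}
$$

with specular reflection. Writing $\rho_n=\rho[f_n]$, and similarly for the other moments, the coefficients are

$$
\kappa_n=\frac1{1+(\rho_n+E_n)/n},\quad\nu_n=\kappa_n\rho_n,\quad B_n=\kappa_n(\rho_nv-j_n),\quad a_n=\kappa_na[f_n]+\frac1n .
$$

Lemma 2.2 applies to these coefficients, with

$$
\mathsf D=D_n:=a_nI[f_n]-d\nu_n\rho_n\ge\kappa_nD[f_n].
$$

**Lemma 3.1.** *Problem (3.1) has a solution $f_n\ge0$ in the class of Lemma 2.1. It satisfies (S1) on $[0,n]$, and*

$$
\mathcal E(f_n(t))=\mathcal E(f_0^n)+\frac{2dt}n\iint f_0^n,\qquad H(f_n(t))+\int_0^t\!\!\int_\Omega D_n=H(f_0^n).\tag{3.2}
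$$

*Proof.* (Step 1: The fixed point.) Let $\mathcal K\subset L^1((0,n)\times\Omega)^{d+2}$ be the closed convex set of triples $(a,\nu,b)$ with

$$
1/n\le a\le n+1,\qquad 0\le\nu\le n,\qquad |b|\le n .
$$

To each triple associate the solution $h$ of Lemma 2.1, and then the triple $(\kappa a[h]+1/n,\ \kappa\rho[h],\ \kappa j[h])\in\mathcal K$, where $\kappa$ is computed from $h$.

By (2.2) and Lemma 2.5, the moments $(\rho,j,E)[h]$ range over a relatively compact subset of $L^1$. They depend continuously on $(a,\nu,b)$ by Lemma 2.1. Almost everywhere convergence of these moments implies that of $a[h]$; at vacuum points this follows from $0\le d\,a[h]\le E[h]$. The map is therefore continuous and compact, and Schauder's theorem gives a fixed point.

(Step 2: The balance laws.) The flux $J_n=a_n\nabla f_n+B_nf_n$ satisfies $\int J_n\,dv=0$ and $\int v\cdot J_n\,dv=-d\rho_n/n$. Test (3.1) with $\chi_r(v)$ times a function of $(t,x)$, with $R\cdot v\,\chi_r$, and with $|v|^2\chi_r$. All these test functions are specular. Letting $r\to\infty$ with the help of (2.2) gives (S1) and the energy identity.

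For the entropy, use (2.1) with $\eta(\xi)=(\xi+\sigma)\log(\xi+\sigma)-\sigma\log\sigma$ and $\varphi=\chi_r$, and let $r\to\infty$. We have

$$
|\eta(\xi)-\xi\log\xi|\le C\sqrt{\sigma\xi},\qquad\eta''(\xi)\uparrow1/\xi,\qquad\xi\eta'-\eta\uparrow\xi\quad\text{as }\sigma\downarrow0 .
$$

Since $\sqrt{f_n}$ is integrable, the limit $\sigma\downarrow0$ gives the second identity in (3.2). ∎

### 3.2. Passing to the limit in the regularized equation

By (3.2), uniformly in $n$,

$$
\sup_{t\le n}\iint_{\mathcal O}(\langle v\rangle^2+|\log f_n|)f_n+\int_0^n\!\!\int_\Omega D_n\le C.\tag{3.3}
$$

In particular, $a_n$, $\rho_n$ and $j_n$ are bounded in $L^\infty_tL^1_x$. For $\beta\in\mathcal B$, formula (2.1) gives, in duality with $\mathcal D_{\rm sp}$,

$$
\mathcal T\beta(f_n)=a_n\Delta\beta(f_n)+\nabla\cdot(B_n\beta(f_n))-d\nu_n\Gamma_\beta(f_n)+a_n|\beta''(f_n)||\nabla f_n|^2.\tag{3.4}
$$

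By (2.4), both $a_n|\beta''(f_n)||\nabla f_n|^2$ and $a_n|\nabla\beta(f_n)|^2$ are bounded in $L^1_{\rm loc}([0,\infty)\times\overline{\mathcal O})$.

**Lemma 3.2.** *Along a subsequence, $f_n\to f$ in $L^1((0,T)\times\mathcal O;\langle v\rangle)$ for every $T$. The limit is weakly continuous in time, and $f_n(t)\rightharpoonup f_t$ in $L^1(\mathcal O)$ for every $t$. There are nonnegative measures $\mathfrak d,\mathfrak e$ such that*

$$
D_n\rightharpoonup D[f]+\mathfrak d,\qquad(a_n-a)_+\rightharpoonup\mathfrak e,\qquad\min(a_n,a)\to a\ \text{ in }L^1((0,T)\times\Omega),\tag{3.5}
$$

*where $a=a[f]$. Conditions (S1) and (S2) hold.*

*Proof.* (Step 1: Strong convergence.) We have $D[f_n]\le(1+\rho_n+E_n)D_n$. Together with (3.3) and (3.4), this verifies the assumptions of Proposition 2.6. Extracting further, we may assume that $\kappa_n\to1$ and $f_n(t,x,\cdot)\to f(t,x,\cdot)$ in $L^1(\langle v\rangle dv)$ for almost every $(t,x)$.

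(Step 2: Continuity in time.) Test (3.4) for $\beta=\beta_K$ with $0\le\varphi\in C_c^\infty(\mathcal O)$. By (2.4), (2.5) and (3.3),

$$
\Big|\iint(f_n(t)-f_n(s))\varphi\Big|\le C_{K,\varphi}|t-s|+\frac{C\|\varphi\|_\infty}{\log K}.
$$

The functions $f_n(t)$ lie in a fixed weakly compact subset of $L^1(\mathcal O)$. The Arzelà–Ascoli theorem therefore gives the claims about time. Condition (S1) passes to the limit.

(Step 3: The defects.) Lemma 2.3 gives $\liminf a_n\ge a$ and $\liminf D_n\ge D[f]$ almost everywhere. The first inequality implies that $(a-a_n)_+\to0$ in $L^1$. The second, with Fatou's lemma, shows that any weak limit of $D_n$ dominates $D[f]$. This proves (3.5) along a further subsequence.

The entropy inequality follows from (3.2) and the weak lower semicontinuity of $H$ on sets of bounded energy. For the energy, use $d\,a_n\le E_n-|j_n|^2/\rho_n+d/n$, together with (3.2) and Fatou's lemma. For $0\le\vartheta\in C_c([0,\infty))$ we obtain

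$$
d\int\vartheta\,d\mathfrak e\le\int\vartheta\Big(\mathcal E(f_0)-\int_\Omega\Big(\frac{|j|^2}\rho+d\,a\Big)\Big)dt=\int\vartheta\,\big(\mathcal E(f_0)-\mathcal E(f_t)\big)\,dt .
$$

This proves (S2). ∎

The next lemma yields both estimates in (1.3).

**Lemma 3.3.** *Let $\omega$ be admissible and $0\le\phi\in C^1_c([0,\infty)\times\overline{\mathcal O})$. Write $F_n=F_{\omega,\phi}[f_n]$ and $F=F_{\omega,\phi}[f]$. Then*

$$
\liminf_n\iint\min(a_n,a)F_n\ge\iint aF,\tag{3.6}
$$

$$
\limsup_n\iint a_nF_n\le\iint aF+\|\omega\|_\infty\int\phi^*d\mathfrak d.\tag{3.7}
$$

*Consequently,*

$$
\limsup_n\iint(a_n-a)_+F_n\le\|\omega\|_\infty\int\phi^*d\mathfrak d.\tag{3.8}
$$

*Proof.* We have $I[f]<\infty$ almost everywhere, because $D[f]$ is integrable and $a>0$ wherever $\rho>0$. Hence (3.6) follows from Lemma 2.3(ii) and Fatou's lemma. Note that $aF$ is integrable by (2.4).

For (3.7), let $\sigma>0$ and $\chi=(1+\sigma)\|\omega\|_\infty\phi^*$. This is a continuous function of $(t,x)$ with compact support. Consider

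$$
G_n:=\chi D_n-a_nF_n=a_n\big(\chi I[f_n]-F_n\big)-d\chi\nu_n\rho_n .
$$

We have $\liminf a_n\ge a$ and $\nu_n\rho_n\to\rho^2$ almost everywhere. Lemma 2.3(ii) therefore gives

$$
\liminf_nG_n\ge\chi D[f]-aF\quad\text{a.e.}
$$

On the other hand, (2.4) gives $G_n\ge-C(\rho_n+|j_n|)$, and $\rho_n+|j_n|$ converges in $L^1$. Fatou's lemma applies and yields

$$
\liminf_n\iint(\chi D_n-a_nF_n)\ge\iint(\chi D[f]-aF).
$$

By (3.5), $\iint\chi D_n\to\iint\chi D[f]+\int\chi\,d\mathfrak d$. Letting $\sigma\to0$ proves (3.7). Subtracting (3.6) proves (3.8). ∎

**Proposition 3.4.** *The triple $(f,\mathfrak d,\mathfrak e)$ is a solution.*

*Proof.* (Step 1: The renormalized equation.) Fix $\beta\in\mathcal B$. Along a subsequence, which may depend on $\beta$, define $\mathsf m_\beta$ and $\Lambda_\beta$ by

$$
a_n|\beta''(f_n)||\nabla f_n|^2\rightharpoonup a|\beta''(f)||\nabla f|^2+\mathsf m_\beta,\qquad(a_n-a)_+\nabla\beta(f_n)\rightharpoonup\Lambda_\beta .
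$$

Apply (3.6) and (3.7) with $\omega=\xi|\beta''|$. They give $\mathsf m_\beta\ge0$ and the first bound in (1.3). With $\omega=\xi\beta'^2$, the Cauchy–Schwarz inequality gives

$$
\Big(\iiint(a_n-a)_+|\nabla\beta(f_n)|\phi\Big)^2\le\iint(a_n-a)_+F_n\ \iint(a_n-a)_+\rho[\phi].
$$

The second bound in (1.3) now follows from (3.8) and (3.5). Both bounds extend from $C^1_c$ to $C_c$ by approximation.

In (3.4), split the diffusion as

$$
a_n\Delta\beta(f_n)=\Delta\big(\min(a_n,a)\beta(f_n)\big)+\nabla\cdot\big((a_n-a)_+\nabla\beta(f_n)\big).
$$

The functions $\min(a_n,a)$, $\nu_n$ and $B_n$ converge in $L^1_{\rm loc}$. The functions $\beta(f_n)$ and $\Gamma_\beta(f_n)$ are bounded and converge almost everywhere. We may thus pass to the limit in (3.4), which gives (S3).

(Step 2: Kato's inequality.) Let $g,\varphi\in\mathcal D_{\rm sp}$ be nonnegative. Write $L_n$ for the operator in (3.1). The function $w_n=g-f_n$ has a specular trace and solves $\mathcal Tw_n=L_nw_n+(\mathcal T-L_n)g$.

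Let $\eta$ be smooth and convex, with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[\sigma,\infty)$. Then $0\le\xi\eta'-\eta\le\sigma$. By (2.1),

$$
0\le\iint\eta(w_n(0))\varphi(0)+\iiint\Big[\eta(w_n)(\mathcal T+L_n^*)\varphi+\eta'(w_n)\varphi(\mathcal T-L_n)g+d\sigma\nu_n\varphi\Big].
$$

The coefficient $a_n$ multiplies $\eta(w_n)\Delta\varphi-\eta'(w_n)\varphi\Delta g$, which is at most $g|\Delta\varphi|+\varphi|\Delta g|$ in absolute value. Write $a_n=\min(a_n,a)+(a_n-a)_+$ and use (3.5). Letting $n\to\infty$ and then $\sigma\to0$ gives (S4). ∎

### 3.3. Proof of Theorem 2

Call $\tau>0$ a *Lebesgue time* of a solution if $h^{-1}\int_{|t-\tau|<h}\|f_t-f_\tau\|_{L^1}\,dt\to0$ as $h\to0$. Almost every $\tau$ is one.

At a Lebesgue time, we may multiply the test functions by cutoffs increasing to $\mathbf 1_{[0,\tau)}$ or to $\mathbf 1_{(\tau,\infty)}$. Thus (S3) and (S4) hold on either interval, with $\beta(f_\tau)$ and $(g_\tau-f_\tau)_+$ as terminal or initial values. The bounds (1.3) also restrict to relatively open time intervals.

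The function $f_\tau$ satisfies (1.2), and $\mathcal E(f_\tau)\le\mathcal E(f_0)$ by weak lower semicontinuity. We can therefore *restart* at $\tau$: keep the solution on $[0,\tau)$, and continue it by a solution from Proposition 3.4 with datum $f_\tau$.

The result is again a solution. Indeed, (S1)–(S4) add up across $\tau$, with the Cauchy–Schwarz inequality used for the second bound in (1.3). After the restart we have the improved estimate

$$
d\,e(t)\le\mathcal E(f_\tau)-\mathcal E(f_t)\quad\text{for a.e. }t>\tau.\tag{3.9}
$$

Fix $\sigma>0$. Put $s_0=0$ and start from any solution. Given $s_k<2$, let $S_k$ be the set of Lebesgue times $t\in(s_k,2)$ such that $\mathcal E(f_t)<\mathcal E(f_{s_k})-\sigma$. If $S_k$ is null, stop. Otherwise choose $s_{k+1}\in S_k$ with $|S_k\cap(s_k,s_{k+1})|\le\sigma^2$, and restart there.

Each restart lowers the energy by at least $\sigma$, so there are at most $\mathcal E(f_0)/\sigma$ of them. By (3.9), $d\,e\le\sigma$ on $(0,2)$ outside a set of measure at most $\sigma\mathcal E(f_0)$. On that set, $d\,e\le\mathcal E(f_0)$. Hence

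$$
d\int_0^2e(t)\,dt\le\sigma\big(2+\mathcal E(f_0)^2\big).
$$

Choose $\sigma$ so that $\int_0^2e\le\delta/2$. Restart at a Lebesgue time in $(1,2)$, and repeat the construction with $\delta/4$, then $\delta/8$, and so on. Only finitely many restarts occur in each bounded interval. The resulting global solution has $\int_0^\infty e\le\delta$. ∎

## 4. On the stability and the long-time behavior of solutions

### 4.1. Comparison with regular solutions

For two nonnegative functions $f,g$, set $q=\int\langle v\rangle^2|f-g|\,dv$.

**Lemma 4.1.** *If $E[g]\le C_0\rho[g]$, then $|a[f]-a[g]|\le Cq$, with $C$ depending only on $C_0$ and $d$.*

*Proof.* We use subscripts for the moments. If $\rho_g=0$, then $a[f]\le q$. Otherwise $|u_g|^2+d\theta_g\le C_0$, and

$$
d\,a[f]-d\,a[g]=\int|v-u_g|^2(f-g)\,dv-\rho_f|u_f-u_g|^2 .
$$

The integral is $O(q)$, so $a[f]\le a[g]+Cq$.

For the reverse inequality, suppose first that $\rho_f\le\rho_g/2$. Then $q\ge\rho_g/2$, so $a[g]=\rho_g\theta_g\le Cq$. Suppose now that $\rho_f>\rho_g/2$. Since $\rho_f(u_f-u_g)=\int(v-u_g)(f-g)\,dv$, we get

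$$
\rho_f|u_f-u_g|^2\le\frac{\rho_f+\rho_g}{\rho_f}\int|v-u_g|^2|f-g|\,dv\le Cq .\qquad∎
$$

*Proof of Theorem 3(i).* Put

$$
y=\int\langle v\rangle^2(g-f)_+\,dv,\qquad Y(t)=\int_\Omega y\,dx,\qquad Z(t)=\int_\Omega q\,dx+d\,e(t),\qquad Z_0=\iint\langle v\rangle^2|f_0-g_0| .
$$

The regular solution conserves mass and energy. Since $|f-g|=2(g-f)_++(f-g)$, conditions (S1) and (S2) give

$$
Z(t)\le2Y(t)+Z_0\quad\text{for a.e. }t.\tag{4.1}
$$

Apply (S4) up to a Lebesgue time $t<T$, with the test function $\phi_r=\langle v\rangle^2\chi_r(v)$. As comparison function use $g\chi_{2r}$, cut off in time after $t$. It equals $g$ on the support of $\phi_r$. We estimate the three contributions uniformly in $r\ge1$.

First, $|\Delta\phi_r|\le C$ and $|\nabla\phi_r|\le C\langle v\rangle$. Therefore

$$
\int(g-f)_+|L^*\phi_r|\,dv\le C(a+\rho+|j|)\,y\le C(1+q)\,y\le Cq,
$$

where we used $y\le C$ and $y\le q$.

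Second, $(\mathcal T-L[f])g=(L[g]-L[f])g$. By Lemma 4.1 and the condition $m>d+3$,

$$
\int\phi_r\,|(L[g]-L[f])g|\,dv\le Cq\int\langle v\rangle^2\big(g+\langle v\rangle|\nabla g|+|\nabla^2g|\big)dv\le Cq .
$$

Third, the integrand against $\mathfrak e$ is bounded by a constant.

Letting $r\to\infty$, we obtain $Y(t)\le Z_0+C\int_0^tZ$. Together with (4.1) and Grönwall's inequality, this gives $Z(t)\le CZ_0$ for almost every $t<T$. Weak continuity extends the bound on $\int_\Omega q\,dx$ to every $t\le T$. ∎

### 4.2. Relaxation to equilibrium

For a solution, define the dissipation on a unit time interval by

$$
\Sigma(t)=\int_t^{t+1}\!\!\int_\Omega D[f]+\mathfrak d((t,t+1)\times\overline\Omega).
$$

The entropy is bounded below in terms of the mass and energy. By (S2),

$$
\Sigma(t)\to0\ \text{ as }t\to\infty,\qquad\int_0^\infty\Sigma(t)\,dt\le C,\tag{4.2}
$$

where $C$ depends only on $\Omega$ and a bound for the integral in (1.2).

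**Proposition 4.2.** *Let $f^n$ be solutions whose data satisfy (1.2) with a common bound. Let $t_n$ be a Lebesgue time of $f^n$, and suppose that $\Sigma_n(t_n)\to0$. Then a subsequence of $f^n_{t_n}$ converges in $L^1(\mathcal O;\langle v\rangle)$ to an equilibrium or to zero.*

*Proof.* Write $f_n(t)=f^n_{t_n+t}$ for $0<t<1$.

(Step 1: The collision term vanishes.) With $J=a\nabla f+Bf$, the definition of $\mathscr F_\beta$ can be rewritten as

$$
\mathscr F_\beta[f]=\nabla\cdot(\beta'(f)J)+|\beta''(f)|\,\nabla f\cdot J .
$$

Let $\varphi\in\mathcal D_{\rm sp}$, and let $\phi\ge|\varphi|$ belong to $C^1_c$. By (2.3) and the Cauchy–Schwarz inequality, with $\omega=\xi|\beta''|$,

$$
\int\big(|\beta'(f)J||\nabla\varphi|+|\beta''(f)||\nabla f||J||\varphi|\big)dv\le C_{\beta,\varphi}\sqrt{D[f]}\,\Big(\sqrt a+\sqrt{aF_{\omega,\phi}[f]}\Big).
$$

For $f=f_n$, both $a$ and $aF_{\omega,\phi}$ are bounded in $L^1((0,1)\times\Omega)$, by (S2) and (2.4). By (1.3), the local masses of $\mathsf m_\beta$ and $\Lambda_\beta$ on this time interval are $O(\Sigma_n(t_n)^{1/2})$. Hence, for every $\varphi\in\mathcal D_{\rm sp}$ supported in $\{t<1\}$,

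$$
\iint\beta(f^n_{t_n})\varphi(0)+\iiint\beta(f_n)\,\mathcal T\varphi\to0.\tag{4.3}
$$

These estimates also verify the assumptions of Proposition 2.6. Along a subsequence, $f_n\to M$ in $L^1((0,1)\times\mathcal O;\langle v\rangle)$. By Lemma 2.3 and Fatou's lemma, $D[M]=0$. Thus, for almost every $z=(t,x)$, either $M(z,\cdot)=0$ or

$$
\log M(z,v)=\alpha(z)+p(z)\cdot v-\gamma(z)|v|^2,\qquad\gamma(z)>0.\tag{4.4}
$$

By (4.3), $\mathcal T\beta(M)=0$ in duality with the elements of $\mathcal D_{\rm sp}$ supported in $\{0<t<1\}$. In Steps 2 and 3 we assume that $M\not\equiv0$, and we take $\beta=1-e^{-\xi}$.

(Step 2: There is no vacuum.) Let $U=(0,1)\times\Omega'$, where $\Omega'\subset\Omega$ is a ball. For almost every pair $z=(t,x)$, $z'=(s,x')$ in $U$,

$$
M(z,v)=M(z',v)\quad\text{at }v=\frac{x-x'}{t-s}.\tag{4.5}
$$

Suppose that $M\not\equiv0$ over $U$. Choose $A\subset U$ of positive measure on which (4.4) holds with bounded coefficients, and put $\sigma=|A|/(4|\Omega'|)$.

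For almost every $z\in U$ there is a time $s$ with $|t-s|\ge\sigma$ such that the slice of $A$ at time $s$ has measure at least $|A|/2$, and (4.5) holds almost everywhere on that slice. The corresponding velocities fill a set of measure at least $|A|/2$ inside a fixed ball. On this set, $M(z,\cdot)>0$ and $|\log M(z,\cdot)|\le C$.

A quadratic polynomial that is bounded on such a set has bounded coefficients. Otherwise, normalization would produce a nonzero polynomial vanishing on a set of positive measure.

Hence (4.4) holds almost everywhere on $U$, with bounded coefficients. Since $\Omega$ is connected, it holds on all of $(0,1)\times\Omega$, with locally bounded coefficients.

(Step 3: The limit is an equilibrium.) We now have $\mathcal T\log M=0$ in the sense of distributions. With $\nabla_x^s$ denoting the symmetric gradient, this reads

$$
\nabla_x\gamma=0,\qquad\nabla_x^sp=\gamma'(t)\,\mathrm{Id},\qquad\partial_tp=-\nabla_x\alpha,\qquad\partial_t\alpha=0 .
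$$

It follows that $p$ is affine in $t$ and affine in $x$, and that $\alpha$ and $\gamma$ are polynomials. In particular, $M$ is smooth up to the boundary.

Testing $\mathcal T\beta(M)=0$ with products of a function of $(t,x)$ and a radial cutoff $\chi_r(v)$ gives

$$
\int\beta(M)\,\chi_r\,v\cdot n_x\,dv=0\quad\text{on }\partial\Omega .
$$

Pairing $v$ with $\mathscr V_xv$ shows that this integral has the sign of $p\cdot n_x$. Thus $p\cdot n_x=0$, and

$$
d\gamma'(t)|\Omega|=\int_\Omega\nabla_x\cdot p=0 .
$$

Therefore $p(t,\cdot)\in\mathcal R_\Omega$. The field $\partial_tp$ is divergence-free and tangent to $\partial\Omega$, so

$$
\int_\Omega|\nabla_x\alpha|^2=-\int_\Omega\partial_tp\cdot\nabla_x\alpha=0 .
$$

Hence $\alpha$ and $\gamma$ are constant, $p$ does not depend on $t$, and $M$ is an equilibrium.

(Step 4: Convergence at the times $t_n$.) Whether $M$ is an equilibrium or zero, (4.3) now gives $\beta(f^n_{t_n})\rightharpoonup\beta(M)$ in $\mathcal D'(\mathcal O)$ for every $\beta\in\mathcal B$. Take $\beta=1-e^{-\xi}$ and $\beta=1-e^{-2\xi}$. Then $\exp(-f^n_{t_n})$ and its square both converge weakly, so $\exp(-f^n_{t_n})\to e^{-M}$ in $L^2_{\rm loc}$. Uniform integrability and the energy bound give convergence in $L^1(\mathcal O;\langle v\rangle)$. ∎

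*Proof of Theorem 3(ii) and (iii).* By (4.2) and Proposition 4.2, every sequence of Lebesgue times tending to infinity has a subsequence along which $f_t$ converges. The limit belongs to $\mathcal M(f_0)$, by (S1), (S2) and lower semicontinuity. The set $\mathcal K_\infty$ of these limits is therefore compact in $L^1$, and $\operatorname{dist}_{L^1}(f_t,\mathcal K_\infty)\to0$ along Lebesgue times.

The distance to a compact set is sequentially weakly lower semicontinuous, and $f$ is weakly continuous. The convergence thus holds along all times. This proves (ii).

For (iii), note that zero is an $L^1$ limit of equilibria. Argue by contradiction with Proposition 4.2. This gives $\sigma>0$, depending only on $\varepsilon$, $\Omega$ and the bound in (1.2), such that $f_t$ is within $\varepsilon$ of an equilibrium at every Lebesgue time with $\Sigma(t)\le\sigma$. By (4.2), the remaining times have measure at most $C/\sigma$. ∎

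## Appendix A. Proof of Lemma 2.5

After multiplication by a cutoff, we may assume that $h=h_n$ has fixed compact support and that the measures have bounded mass. Fix $\psi\in C_c^\infty(\mathbb R^d)$ and put $\bar h=\int h\psi\,dv$. For $\lambda\ge1$,

$$
h(t,x,v)=\int_0^\infty e^{-\lambda s}(\lambda h+\mathsf m+\nabla\cdot\Lambda)(t-s,x-sv,v)\,ds .
$$

Write $\bar h=A_\lambda+A'_\lambda$, where $A_\lambda$ is the contribution of $\lambda h$. Let $P_k$ be the Littlewood–Paley projection on frequencies $|\xi|\simeq2^k$ in $x$.

The Fourier transform of $A_\lambda$ in $(t,x)$ is $\int\lambda\,\hat h\,\psi\,(\lambda+i(\tau+v\cdot\xi))^{-1}dv$. The Cauchy–Schwarz inequality in $v$ gives

$$
\|P_kA_\lambda\|_{L^2}\le C(\lambda2^{-k})^{1/2}.
$$

In $A'_\lambda$, integrate by parts in $v$. This produces one term with a factor $s\nabla_x$, so

$$
\|P_kA'_\lambda\|_{L^1}\le C(\lambda^{-1}+2^k\lambda^{-2}).
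$$

With $\lambda=2^{3k/4}$, the norm of $P_k\bar h$ in $L^1_{\rm loc}$ is $O(2^{-k/8})$, which is summable in $k$.

Each low-frequency part of $\bar h$ is bounded in $BV_{\rm loc}$, because $\partial_t\bar h+\nabla_x\cdot\int vh\psi\,dv$ is a bounded measure. The averages $\bar h_n$ are therefore relatively compact in $L^1_{\rm loc}$. So are the mollifications of $h_n$ in $v$, since they are uniformly Lipschitz in $v$. Equicontinuity in $v$ then gives the compactness of $h_n$. ∎
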